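\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbf{E}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{\sc High-contrast composites: a short proof of spectral convergence without probabilistic assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cherdantsev, Cherednichenko and Vel\v{c}i\'c identified the limit of the spectra of high-contrast elliptic operators in $\R^d$ whose soft inclusions are random, with a finite range of dependence. We give a short proof of their theorem, based on energy estimates and subadditivity. It applies to every individual arrangement of inclusions that satisfies their geometric hypotheses. In particular, the finite range of dependence can be dropped, which answers a question raised in their paper.
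\end{abstract}

\tableofcontents

\section{Introduction}

Inclusions of size $\e$ and stiffness $\e^2$, placed in a material of stiffness one, resonate at frequencies of order one. For periodic arrangements, the corresponding operators $\cA^\e=-\nabla\cdot A^\e\nabla$ were homogenised by Arbogast--Douglas--Hornung \cite{ADH} and Allaire \cite{Allaire}. Zhikov \cite{Zh00,Zh05} proved that their spectra converge, and that the limiting gaps are determined by the sign of an explicit function $\beta(\lambda)$. Random arrangements in a bounded domain behave similarly \cite{CCV19}.

In the whole space, large regions with an unusual arrangement of inclusions create additional spectrum. To account for it, Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{CCV} replaced the mean value in Zhikov's function by the supremum of the mean values over large cubes. With the resulting function $\beta_\infty$ and the Dirichlet spectrum $\Sigma$ of the inclusions, their main theorem reads
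\begin{equation}\label{main}
\lim_{\e\to0}\Sp(\cA^\e)=\Sigma\cup\{\lambda\notin\Sigma:\ \beta_\infty(\lambda)\ge0\}\qquad\text{almost surely.}
\end{equation}
They prove ``$\subset$'' for ergodic media and ``$\supset$'' for media with a finite range of dependence \cite[Theorems 5.2 and 5.5]{CCV}, and leave the general ergodic case open \cite[Remark 5.6]{CCV}. The extension to systems in \cite{CaCV} also assumes a finite range of dependence for ``$\supset$''. The later works \cite{BCCV,BDG} concern quantitative estimates and homogenisation under weaker geometric hypotheses. We know of no earlier proof of \eqref{main} for general ergodic media.

We show that \eqref{main} is a deterministic fact. The harder inclusion, ``$\supset$'', requires a large region on which the composite behaves like a homogeneous medium. In \cite{CCV} independence supplies a region that is nearly periodic. Comparing it with an exactly periodic one takes continuity of the inclusion problems in the Hausdorff metric, periodic correctors and flux correctors, and a higher integrability theorem for perforated domains. None of these is needed here, and neither is two-scale convergence.

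Instead we attach two numbers to each cube: the mean value $\ell$ that defines $\beta_\infty$, and the Dirichlet energy $\nu$ of the stiff component in one fixed direction. Among large cubes we maximise first $\ell$ and then $\nu$. Since $\ell$ is additive and $\nu$ is subadditive, most subcubes of a maximising cube are nearly maximising too. This is enough homogeneity for a plane wave with one scalar corrector to be an approximate eigenfunction. The inclusion ``$\subset$'', proved in \cite{CCV} by localisation and compactness, reduces to the Poincar\'e inequality.

Several ingredients are borrowed. The factor $1+\lambda b(x/\e)$, the splitting of test functions by harmonic extension, the criterion in Lemma \ref{l:weyl} and the approximate eigenfunction on a single inclusion all appear in \cite{CCV}, which builds on \cite{Zh00} and on Kamotski--Smyshlyaev \cite{KS}. The energy $\nu$ is that of Dal Maso--Modica \cite{DM}. The principle that a small additivity defect makes glued minimisers almost optimal is taken from Armstrong--Smart \cite{AS}, see also \cite{AKM}. Our choice of cubes is akin to the choice of maximising measures in ergodic optimisation \cite{J}.

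Section \ref{s:prelim} describes the setting. Section \ref{s:conv} contains the results and their proofs, the central step being Proposition \ref{p:cubes}. So as not to rely on any statement of \cite{CCV}, we prove the classical extension estimate in Appendix \ref{a:ext} and translate the result into probabilistic terms in Appendix \ref{a:prob}. The other topics of \cite{CCV}, namely the homogenised operator and the relevant limiting spectrum, are not treated.

\section{Notation index}

\begin{itemize}\setlength\itemsep{0em}
\item[--] $\|\cdot\|$ and $\|\cdot\|_{H^1}$ are the norms of $L^2(\R^d)$ and $H^1(\R^d)$, $d\ge2$. Elements of $H^1_0(U)$ are extended by zero.
\item[--] Cubes are open, with edges parallel to the axes. The symbol $\fint$ denotes a mean value, and $\langle\cdot\rangle$ the arithmetic mean over the tiles of a cube.
\item[--] Functions may be complex-valued. All coefficients are real and all forms are bilinear.
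\item[--] The constants $c,C>0$ may depend on $\lambda$, on the matrix $A_1$ and on the set of inclusions. They never depend on $\e$, on the parameters $\delta$ and $M$, or on a particular cube or inclusion.
\item[--] $a^\e_\lambda$, $\|\cdot\|_\e$, $\widetilde v$, $v_0$ are defined in Section \ref{s:prelim}; $\Sigma$, $b$, $\psi$, $V$, $\ell$, $\beta_\infty$, $\cG$ in Section \ref{s:results}; $q^\e$ in Section \ref{s:reduction}; $E_Q$, $\nu$ in Section \ref{s:cubes}.
\end{itemize}

\section{Preliminaries and problem setting}\label{s:prelim}

\subsection{The geometric assumption and the extension property}

Let $O=\bigcup_kO^k\subset\R^d$ be a finite or countable union of inclusions. The following conditions hold for almost every realisation of the media of \cite[Assumption 3.6]{CCV}.

\begin{assumption}\label{ass}
The set $\R^d\setminus\overline O$ is connected, and there are $\rho,\gamma,r_0>0$ such that:
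\begin{enumerate}\setlength\itemsep{0em}
\item[1)] each $O^k$ is open and connected, and $\diam O^k<1/2$;
\item[2)] for each $x\in\partial O^k$ the set $O^k\cap B_\rho(x)$ is, in some Cartesian frame, the part of the ball $B_\rho(x)$ below the graph of a $\gamma$-Lipschitz function;
\item[3)] $\dist(O^k,O^l)>r_0$ for $k\ne l$.
\end{enumerate}
\end{assumption}

Put $\tau:=\min\{r_0,1\}/2$. The collars $\mathcal C^k:=\{x:0<\dist(x,O^k)<\tau\}$ are disjoint from each other and from $O$. The next estimate is classical, cf. \cite[Chapter VI]{Stein} and the survey in \cite{BDG}. It is proved in Appendix \ref{a:ext}.

\begin{lemma}\label{l:ext}
Let $v\in H^1_{\rm loc}(\R^d)$, and let $\widetilde v\in v+H^1_0(O^k)$ be harmonic in $O^k$. Then
\[
\|\nabla\widetilde v\|_{L^2(O^k)}\le C\|\nabla v\|_{L^2(\mathcal C^k)}.
\]
\end{lemma}

\subsection{Problem setting}

Let $A_1$ be a symmetric positive definite matrix and $\chi$ the indicator function of $\R^d\setminus O$. For $0<\e\le1$ set $\chi^\e:=\chi(\cdot/\e)$ and $A^\e:=\chi^\e A_1+\e^2(1-\chi^\e)I$. We study the self-adjoint operator $\cA^\e=-\nabla\cdot A^\e\nabla$ in $L^2(\R^d)$ with form domain $H^1(\R^d)$. For $\lambda\in\R$ write
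\[
a^\e_\lambda(u,v):=\int\big(A^\e\nabla u\cdot\nabla v-\lambda uv\big),\qquad
\|v\|_\e^2:=\int\big(A^\e\nabla v\cdot\nabla\overline v+|v|^2\big).
\]

We split each $v\in H^1(\R^d)$ as $v=\widetilde v+v_0$, where $v_0\in H^1_0(\e O)$ and $\widetilde v$ is harmonic in $\e O$. Then
\begin{equation}\label{split}
\|\nabla\widetilde v\|\le C\|\chi^\e\nabla v\|,\qquad
\|\widetilde v\|_{H^1}+\|v_0\|+\e\|\nabla v_0\|\le C\|v\|_\e .
\end{equation}
The first bound is Lemma \ref{l:ext}, rescaled and summed over $k$. The second follows from it, because $\|\nabla v_0\|\le\|\nabla v\|_{L^2(\e O)}$ by orthogonality and $\|v_0\|\le\e\|\nabla v_0\|$ by the Friedrichs inequality.

\begin{lemma}\label{l:weyl}
Suppose that $0\ne u\in H^1(\R^d)$ and $|a^\e_\lambda(u,v)|\le\theta\|u\|\,\|v\|_\e$ for all $v\in H^1(\R^d)$. Then $\dist(\lambda,\Sp(\cA^\e))\le\theta\sqrt{1+|\lambda|}+\theta^2$.
\end{lemma}

\begin{proof}
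The hypothesis says that $\|(\cA^\e-\lambda)(\cA^\e+1)^{-1/2}u\|\le\theta\|u\|$. By the spectral theorem, some $t\in\Sp(\cA^\e)$ satisfies $|t-\lambda|^2\le\theta^2(1+t)\le\theta^2(1+|\lambda|+|t-\lambda|)$. Solving for $|t-\lambda|$ gives the claim.
\end{proof}

\subsection{Probability framework}\label{s:random}

This framework is needed only for Corollary \ref{c:random}. Let $(T_x)_{x\in\R^d}$ be a jointly measurable, measure-preserving, ergodic action on a complete probability space $(\Omega,\mathcal F,P)$. Let $\cO\in\mathcal F$, and suppose that $\cO_\omega:=\{x:T_x\omega\in\cO\}$ almost surely satisfies Assumption \ref{ass} with non-random constants. Write $\cA^\e(\omega)$ for the operator corresponding to $O=\cO_\omega$.

Let $\mathcal D=(\mathcal D_1,\dots,\mathcal D_d)$ be the generators of the group $f\mapsto f\circ T_x$ in $L^2(\Omega)$, and $W^{1,2}(\Omega)$ their common domain. Let $W^{1,2}_0(\cO)$ be the subspace of functions vanishing outside $\cO$. As in \cite{CCV19,CCV}, $-\Delta_\cO$ is the operator in $L^2(\cO)$ defined by the form $\E[\mathcal Du\cdot\mathcal Dv]$ on $W^{1,2}_0(\cO)$, where $\E$ denotes expectation.

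\section{Convergence of the spectra}\label{s:conv}

\subsection{Main results}\label{s:results}

Fix a set $O$ satisfying Assumption \ref{ass}. The Dirichlet Laplacian on $O$ has spectrum
\[
\Sigma:=\overline{\textstyle\bigcup_k\Sp(-\Delta_{O^k})}.
\]
For $\lambda\in\R\setminus\Sigma$ put $d_\lambda:=\dist(\lambda,\Sigma)$. Let $b$ be the function that vanishes outside $O$ and satisfies
\begin{equation}\label{b}
(-\Delta-\lambda)b=1\ \text{ in }O^k,\qquad b|_{O^k}\in H^1_0(O^k),
\end{equation}
for every $k$. Define $\psi:=1+\lambda b$ and $V:=\lambda\psi=\lambda+\lambda^2b$, and set
\begin{equation}\label{beta}
\ell(Q):=\fint_QV,\qquad
\beta_\infty(\lambda):=\liminf_{M\to\infty}\ \sup\{\ell(Q):Q\text{ is a cube of side }M\}.
\end{equation}
Finally, let $\cG:=\Sigma\cup\{\lambda\in\R\setminus\Sigma:\beta_\infty(\lambda)\ge0\}$.

\begin{theorem}\label{t:gap}
If $\lambda\in\R\setminus\cG$, then $\liminf_{\e\to0}\dist(\lambda,\Sp(\cA^\e))>0$.
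\end{theorem}

\begin{theorem}\label{t:band}
If $\lambda\in\cG$, then $\lim_{\e\to0}\dist(\lambda,\Sp(\cA^\e))=0$.
\end{theorem}

Thus $\cG$ equals $\lim\Sp(\cA^\e)$, the set of limits of families $\lambda_\e\in\Sp(\cA^\e)$, and the same is true along any sequence $\e\to0$. For random media we obtain the theorem of \cite{CCV} with no restriction on the range of dependence.

\begin{corollary}\label{c:random}
In the setting of Section \ref{s:random}, define $\beta_\infty(\lambda)$ for $\lambda\notin\Sp(-\Delta_\cO)$ by \eqref{beta}, with $b(x)=\big((-\Delta_\cO-\lambda)^{-1}\mathbf 1_\cO\big)(T_x\omega)$. Then $\beta_\infty$ is deterministic, and almost surely
\[
\lim\Sp(\cA^\e(\omega))=\Sp(-\Delta_\cO)\cup\{\lambda:\beta_\infty(\lambda)\ge0\}.
\]
\end{corollary}

\begin{proof}
Apply the two theorems to $O=\cO_\omega$, and identify $\Sigma$, $b$ and $\beta_\infty$ by Proposition \ref{p:real}.
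\end{proof}

\subsection{Properties of $\psi$ and $\beta_\infty$, and the reduced form}\label{s:reduction}

Let $\lambda\notin\Sigma$, and write $\psi^\e:=\psi(\cdot/\e)$, $V^\e:=V(\cdot/\e)$.

\begin{lemma}\label{l:psi}
The functions $b$, $\psi$ and $V$ are bounded, the lower limit in \eqref{beta} is a limit, and
\begin{equation}\label{cacc}
\e\|w\nabla\psi^\e\|\le C\big(\|w\|+\e\|\nabla w\|\big),\qquad w\in H^1(\R^d).
\end{equation}
In particular, multiplication by $\psi^\e$ is continuous on $H^1(\R^d)$.
\end{lemma}

\begin{proof}
On an inclusion $U$ we have $\|b\|_{L^1(U)}\le|U|/d_\lambda\le1/d_\lambda$, and \eqref{b} gives
\[
b=e^{\lambda}e^{\Delta_U}b+\int_0^1e^{\lambda t}e^{t\Delta_U}1\,dt .
\]
By the maximum principle, the Dirichlet heat kernel lies between zero and the heat kernel of $\R^d$. Hence $|b|\le e^{|\lambda|}(1/d_\lambda+1)$.

Denote the supremum in \eqref{beta} by $s(M)$. A cube of side $M'>M$ consists of cubes of side $M$ and a remainder of relative volume at most $dM/M'$. Therefore $s(M')\le s(M)+CM/M'$, so $\limsup s\le\liminf s$.

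For $w\in C_0^\infty(\R^d)$, testing $-\Delta b=\psi$ in $O$ with $b|w|^2$ yields
\[
\|w\nabla b\|^2\le C\|w\|^2+C\|w\nabla b\|\,\|\nabla w\|.
\]
This implies \eqref{cacc} for $\e=1$ and such $w$. The general case follows by scaling and density.
\end{proof}

Both theorems will be deduced from properties of the form
\[
q^\e(w,g):=\int\big(\chi^\e A_1\nabla w\cdot\nabla g-V^\e wg\big),
\]
in which the resonances appear only through the bounded potential $V^\e$.

\begin{lemma}\label{l:red}
For all $w,v\in H^1(\R^d)$,
\[
|a^\e_\lambda(\psi^\e w,v)-q^\e(w,\widetilde v)|\le C\e\|w\|_{H^1}\|v\|_\e .
\]
\end{lemma}

\begin{proof}
By density we may take $w\in C_0^\infty(\R^d)$. In $\e O$ we have $-\e^2\Delta\psi^\e=V^\e$, and testing with $wv_0$ gives
\[
\e^2\int\nabla\psi^\e\cdot(w\nabla v_0+v_0\nabla w)=\int V^\e wv_0 .
\]
Outside $\e O$ we have $\psi^\e=1$ and $v=\widetilde v$. Since $\lambda\psi^\e=V^\e$, it follows that
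\[
a^\e_\lambda(\psi^\e w,v)-q^\e(w,\widetilde v)
=\e^2\int_{\e O}\big(\psi^\e\nabla w\cdot\nabla v+w\nabla\psi^\e\cdot\nabla\widetilde v-v_0\nabla\psi^\e\cdot\nabla w\big).
\]
For the first term use $\e\|\nabla v\|_{L^2(\e O)}\le\|v\|_\e$. For the other two apply \eqref{cacc} to $w$ and to $v_0$ respectively, and then \eqref{split}.
\end{proof}

\subsection{Proof of Theorem \ref{t:gap}}

Let $\lambda\notin\Sigma$ and $\beta_\infty(\lambda)<0$. Fix $M$ such that $\ell(Q)\le\beta_\infty(\lambda)/2$ for all cubes $Q$ of side $M$. For real $w\in H^1(\R^d)$, the $L^1$ Poincar\'e inequality gives
\[
\int_{\e Q}V^\e w^2=\ell(Q)\int_{\e Q}w^2+\int_{\e Q}V^\e\Big(w^2-\fint_{\e Q}w^2\Big)
\le-c\int_{\e Q}w^2+C\e M\int_{\e Q}|w||\nabla w| .
\]
Let $v$ be a real function in the domain of $\cA^\e$, and put $f:=(\cA^\e-\lambda)v$. Take $w=\widetilde v$ and sum over a tiling of $\R^d$. With \eqref{split}, this shows that $q^\e(\widetilde v,\widetilde v)\ge c\|\widetilde v\|_{H^1}^2$ once $\e M$ is small. Since $a^\e_\lambda(\psi^\e\widetilde v,v)=\int f\psi^\e\widetilde v$, Lemma \ref{l:red} yields
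\[
\|\widetilde v\|_{H^1}\le C\big(\|f\|+\e\|v\|_\e\big).
\]
In $\e O$ we have $(-\e^2\Delta-\lambda)v_0=f+\lambda\widetilde v$, so $\|v_0\|\le d_\lambda^{-1}\|f+\lambda\widetilde v\|$. Moreover $\|v\|_\e^2=\int fv+(\lambda+1)\|v\|^2$. Altogether
\[
\|v\|\le C\|f\|+C\e\|v\| .
\]
For small $\e$ we obtain $\|v\|\le C\|(\cA^\e-\lambda)v\|$, first for real $v$ and hence for all $v$ in the domain. Thus $\dist(\lambda,\Sp(\cA^\e))\ge1/C$. \qed

\subsection{Existence of almost homogeneous cubes}\label{s:cubes}

For a cube $Q$ and real $\phi\in H^1_0(Q)$ define
\[
E_Q(\phi):=\fint_Q\chi A_1(e_1+\nabla\phi)\cdot(e_1+\nabla\phi),\qquad \nu(Q):=\inf_\phi E_Q(\phi).
\]
If a cube $K$ is tiled by equal cubes $Q$, then functions admissible on the tiles add up to a function admissible on $K$. Hence
\begin{equation}\label{subadd}
\ell(K)=\langle\ell(Q)\rangle,\qquad \nu(K)\le\langle\nu(Q)\rangle .
\end{equation}

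\begin{lemma}\label{l:nu}
Every cube $Q$ of side $M\ge1$ satisfies $c-C/M\le\nu(Q)\le C|Q\setminus O|/|Q|$.
\end{lemma}

\begin{proof}
For the upper bound take $\phi=0$. For the lower bound, let $Q'$ be the concentric cube of side $M+2$. It contains every inclusion that meets $Q$, together with its collar. Given $\phi\in H^1_0(Q)$, replace $x_1+\phi$ in each of these inclusions by the harmonic function with the same boundary values. The resulting function $v$ lies in $x_1+H^1_0(Q')$, so $\fint_{Q'}\nabla v=e_1$. By Jensen's inequality and Lemma \ref{l:ext},
\[
|Q'|\le\int_{Q'}|\nabla v|^2\le C|Q|\,E_Q(\phi)+C|Q'\setminus Q| .
\]
It remains to divide by $|Q|$.
\end{proof}

\begin{proposition}\label{p:cubes}
Let $\lambda\notin\Sigma$ and $\beta:=\beta_\infty(\lambda)$. There is $\alpha>0$ with the following property. For every $\delta>0$ there exist $M\ge1$ and arbitrarily large cubes $K$, each tiled by cubes $Q$ of side $M$, such that
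\begin{equation}\label{homog}
|\nu(K)-\alpha|+\big\langle|\ell(Q)-\beta|+|\nu(Q)-\alpha|\big\rangle\le\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $z(Q):=(\ell(Q),\nu(Q))\in\R^2$. Let $Z_m$ be the closure of the set of points $z(Q)$, where $Q$ runs over all cubes of side $2^j$, $j\ge m$, in any position. These compact sets decrease to a compact set $Z$. Since \eqref{beta} is a limit, the maximum of the first coordinate on $Z$ is $\beta$. Define
\[
\alpha:=\max\{t:(\beta,t)\in Z\}.
\]
By Lemma \ref{l:nu}, $\alpha>0$. Choose cubes $K_n$ of side $2^{j_n}\to\infty$ with $z(K_n)\to(\beta,\alpha)$. For $m\le j_n$, let $\mu_{m,n}$ be the distribution of $z(Q)$ when $Q$ is chosen uniformly among the tiles of $K_n$ of side $2^m$. We claim that
\begin{equation}\label{conc}
\lim_{m\to\infty}\ \sup_{n:\,j_n\ge m}\ \int\big(|s-\beta|+|t-\alpha|\big)\,d\mu_{m,n}(s,t)=0 .
\end{equation}

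Consider any sequence of pairs $(m,n)$ with $j_n\ge m\to\infty$, so that also $n\to\infty$. As $\mu_{m,n}$ is supported in $Z_m$, a subsequence converges weakly to a probability measure $\mu$ on $Z$. By \eqref{subadd},
\[
\int s\,d\mu=\beta,\qquad\int t\,d\mu\ge\alpha .
\]
Since $s\le\beta$ on $Z$, the first relation forces $s=\beta$ $\mu$-almost everywhere. Then $t\le\alpha$ $\mu$-almost everywhere, and the second relation forces $t=\alpha$. So $\mu$ is the point mass at $(\beta,\alpha)$, which proves \eqref{conc}.

Now take $M=2^m$ with $m$ so large that the supremum in \eqref{conc} is at most $\delta^2/2$. Then \eqref{homog} holds for $K=K_n$ and all large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{t:band}}

\noindent\textbf{Case $\lambda\in\Sigma$.}
The set of $\lambda$ for which the conclusion holds is closed, so we may assume that $\lambda$ is an eigenvalue of some $-\Delta_{O^k}$. Let $\varphi\in H^1_0(\e O^k)$ satisfy $-\e^2\Delta\varphi=\lambda\varphi$ in $\e O^k$ and $\|\varphi\|=1$. For $v\in H^1(\R^d)$ we have $a^\e_\lambda(\varphi,v_0)=0$, and $\int\nabla\varphi\cdot\nabla\widetilde v=0$ by harmonicity. Hence
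\[
|a^\e_\lambda(\varphi,v)|\le\lambda\|\widetilde v\|_{L^2(\e O^k)}\le C\e^{1/2}\|\widetilde v\|_{H^1}\le C\e^{1/2}\|v\|_\e .
\]
The middle inequality holds because $\e O^k$ lies in a slab of width $\e$ and $H^1(\R)\subset L^\infty(\R)$. Lemma \ref{l:weyl} completes this case.

\medskip
\noindent\textbf{Case $\lambda\notin\Sigma$ and $\beta:=\beta_\infty(\lambda)\ge0$.}
Take $\alpha$ from Proposition \ref{p:cubes} and set $\xi:=\sqrt{\beta/\alpha}$. Fix $\delta\in(0,1)$, then the corresponding $M$, and then any $\e\le1/M$. Last, choose a cube $K$ satisfying \eqref{homog}, and put
\[
D:=\e K,\qquad \eta(x):=\min\{1,\ \delta\dist(x,\R^d\setminus D)\}.
\]
As $K$ grows, the proportion of $D$ on which $\eta<1$ tends to zero. By Lemma \ref{l:nu}, the proportion on which $\chi^\e=1$ stays above a positive constant. We take $K$ so large that
\begin{equation}\label{volume}
|\{\eta=1\}\setminus\e O|\ge c|D| .
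\end{equation}

\smallskip
\noindent\emph{Step 1: the corrector.}
On each tile $Q$ of $K$ choose a real $\phi_Q\in H^1_0(Q)$ with $E_Q(\phi_Q)\le\nu(Q)+\delta^2$. Replacing $\phi_Q$ by a scalar multiple of least energy, we may also assume that
\begin{equation}\label{orth}
\int_Q\chi A_1(e_1+\nabla\phi_Q)\cdot\nabla\phi_Q=0 .
\end{equation}
Let $\widetilde\phi_Q$ be the harmonic extension of $\phi_Q$ into the unscaled inclusions, and define
\[
N(x):=\e\sum_Q\widetilde\phi_Q(x/\e),\qquad p:=\chi^\e A_1(e_1+\nabla N).
\]
By \eqref{split}, $\|\nabla\widetilde\phi_Q\|\le C\|\chi\nabla\phi_Q\|\le C|Q|^{1/2}$. The function $\widetilde\phi_Q$ vanishes outside the cube of side $2M$ concentric with $Q$, so $\|\widetilde\phi_Q\|\le CM|Q|^{1/2}$ by the Friedrichs inequality. The doubled cubes have bounded overlap, whence
\begin{equation}\label{N}
\|\nabla N\|+\|p\|_{L^2(D)}\le C|D|^{1/2},\qquad\|N\|\le C\e M|D|^{1/2}.
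\end{equation}
The extension does not affect the flux: on $\e Q$, the field $p$ is the rescaling of $\chi A_1(e_1+\nabla\phi_Q)$.

\smallskip
\noindent\emph{Step 2: two properties of the flux.}
Write $p_1:=p\cdot e_1$. We show that for all $\zeta\in H^1_0(D)$,
\begin{equation}\label{flux}
\Big|\int p\cdot\nabla\zeta\Big|+\Big|\int(\xi^2p_1-V^\e)\zeta\Big|\le C(\delta+\e M)|D|^{1/2}\|\zeta\|_{H^1}.
\end{equation}
We may assume that $\zeta$ is real. By \eqref{homog}, the function $\phi:=\sum_Q\phi_Q$ satisfies $E_K(\phi)\le\nu(K)+2\delta^2$. Expanding the inequality $\nu(K)\le E_K(\phi+t\e^{-1}\zeta(\e\,\cdot))$, we find
\[
0\le2\delta^2|D|+2t\int p\cdot\nabla\zeta+Ct^2\|\nabla\zeta\|^2\qquad\text{for all }t\in\R .
\]
Hence the first term in \eqref{flux} is at most $C\delta|D|^{1/2}\|\nabla\zeta\|$.

By \eqref{orth}, the mean of $p_1$ over $\e Q$ is $E_Q(\phi_Q)$. Since $\xi^2\alpha=\beta$, the mean of $h:=\xi^2p_1-V^\e$ over $\e Q$ is
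\[
h_Q=\xi^2\big(E_Q(\phi_Q)-\alpha\big)-\big(\ell(Q)-\beta\big).
\]
We have $|h_Q|\le C$, and \eqref{homog} gives $\langle|h_Q|\rangle\le C\delta^2$. Thus $\langle h_Q^2\rangle\le C\delta^2$. Let $\Pi$ replace a function on $D$ by its mean on each $\e Q$. By the Poincar\'e inequality and \eqref{N},
\[
\Big|\int_D h\zeta\Big|=\Big|\int_D(\Pi h)\zeta+\int_Dh(\zeta-\Pi\zeta)\Big|
\le C|D|^{1/2}\big(\delta\|\zeta\|+\e M\|\nabla\zeta\|\big).
\]
This proves \eqref{flux}.

\smallskip
\noindent\emph{Step 3: the approximate eigenfunction.}
Set
\[
u:=\eta\,e^{i\xi x_1},\qquad w:=u\,(1+i\xi N),\qquad R:=e^{i\xi x_1}\nabla\eta .
\]
These functions vanish outside $D$, and $|R|\le\delta$, $|u|+|\nabla u|\le C$. On the set in \eqref{volume} we have $|\psi^\e w|=|1+i\xi N|\ge1$. Together with \eqref{N}, this gives
\begin{equation}\label{norms}
\|w\|_{H^1}\le C|D|^{1/2},\qquad\|\psi^\e w\|\ge c|D|^{1/2}.
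\end{equation}
Given $g\in H^1(\R^d)$, put $\zeta:=ug\in H^1_0(D)$. From the identities
\[
\nabla w=i\xi u\,(e_1+\nabla N)+R+i\xi N\nabla u,\qquad u\nabla g=\nabla\zeta-i\xi\zeta e_1-gR
\]
we obtain
\begin{align*}
q^\e(w,g)={}&i\xi\int p\cdot\nabla\zeta+\int(\xi^2p_1-V^\e)\zeta\\
&+\int_D\Big(\chi^\e A_1(R+i\xi N\nabla u)\cdot\nabla g-i\xi g\,p\cdot R-i\xi V^\e N\zeta\Big).
\end{align*}
The first line is estimated by \eqref{flux}, since $\|\zeta\|_{H^1}\le C\|g\|_{H^1}$. Each term in the second line contains $R$ or $N$, and is estimated by $|R|\le\delta$ and \eqref{N}. Thus
\[
|q^\e(w,g)|\le C(\delta+\e M)|D|^{1/2}\|g\|_{H^1}.
\]
Take $g=\widetilde v$. By Lemma \ref{l:red}, \eqref{split} and \eqref{norms},
\[
|a^\e_\lambda(\psi^\e w,v)|\le C(\delta+\e M)\,\|\psi^\e w\|\,\|v\|_\e\qquad\text{for all }v\in H^1(\R^d).
\]
Lemma \ref{l:weyl} now gives $\dist(\lambda,\Sp(\cA^\e))\le C(\delta+\e M)$ for every $\e\le1/M$. Letting $\e\to0$ and then $\delta\to0$ completes the proof. \qed

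\subsection{Example: congruent inclusions}

Suppose that all inclusions are congruent to one set $Y$, and let $I(\lambda):=\int_Y(-\Delta_Y-\lambda)^{-1}1$. Consider the least and the greatest number of inclusions contained in a cube of side $M$, divided by $M^d$. Let $n_-$ and $n_+$ be their limits as $M\to\infty$, which exist by the tiling argument of Lemma \ref{l:psi}. Then
\[
\beta_\infty(\lambda)=\lambda+\lambda^2\max\{n_-I(\lambda),\,n_+I(\lambda)\}.
\]
So the limiting spectrum depends on the arrangement only through $n_-$ and $n_+$, whether it is periodic, quasi-periodic or strongly correlated. This covers the random parking model, which has infinite range of dependence and needs a separate argument in \cite[Section 5.6]{CCV}.

\appendix

\section{Proof of the extension property}\label{a:ext}

Write $U=O^k$ and $G:=\|\nabla v\|_{L^2(\mathcal C^k)}$. The set $\R^d\setminus U$ is connected: it is the union of the closure of $\R^d\setminus\overline O$ and the connected sets $\overline{O^l}$, $l\ne k$, each of which meets that closure. Two closed connected sets that cover $\R^d$ have connected intersection (unicoherence of $\R^d$, see \cite{Kur}). Hence $\partial U=\overline U\cap(\R^d\setminus U)$ is connected.

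Put $s:=\min\{\rho,\tau\}/(2+\gamma)$ and $\sigma:=s/(4+4\gamma)$. Choose a maximal set of points $x^1,\dots,x^n\in\partial U$ with mutual distances at least $\sigma$. Then $n\le C$, and the balls $B_\sigma(x^i)$ cover $\partial U$. In the frame centred at $x^i$, with boundary graph $y_d=g_i(y')$, let
\[
W_i:=\{|y'|<s,\ |y_d-g_i(y')|<s\}.
\]
This set contains $B_{4\sigma}(x^i)$, and its upper half $W_i\setminus\overline U$ lies in $\mathcal C^k$. Let $c_i$ be the mean of $v$ over the upper half. Let $v_i\in H^1(W_i)$ be the extension of $v$ from the upper half by the reflection $y_d\mapsto2g_i(y')-y_d$. Flattening the graph and applying the Poincar\'e inequality in a cylinder, we get $\|v_i-c_i\|_{H^1(W_i)}\le CG$.

If $|x^i-x^j|<2\sigma$, then $v_i=v=v_j$ on $B_\sigma(x^i)\setminus\overline U$. This set has measure at least $c$, so $|c_i-c_j|\le CG$. As $\partial U$ is connected, any two centres are linked by a chain of at most $n$ such steps. Therefore $\|v_i-c_1\|_{H^1(W_i)}\le CG$ for all $i$.

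Take Lipschitz functions $\theta_i$ supported in $B_{3\sigma}(x^i)$, with $|\theta_i|+|\nabla\theta_i|\le C$ and $\sum_i\theta_i=1$ near $\partial U$. The function $v^*:=c_1+\sum_i\theta_i(v_i-c_1)$ satisfies $\|\nabla v^*\|_{L^2(U)}\le CG$. It agrees with $v$ just outside $U$, so it has the same trace on $\partial U$. The harmonic function $\widetilde v$ minimises the Dirichlet integral among functions with this trace, and Lemma \ref{l:ext} follows. \qed

\section{Realisations of the operator $-\Delta_\cO$}\label{a:prob}

The following facts are known from \cite{CCV19,CCV}. We give a direct proof.

\begin{proposition}\label{p:real}
In the setting of Section \ref{s:random}, let $\Sigma(\omega)$, $b(x,\lambda,\omega)$ and $\beta_\infty(\lambda,\omega)$ be the objects of Section \ref{s:results} for $O=\cO_\omega$. Then:
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] $\Sigma(\omega)=\Sp(-\Delta_\cO)$ almost surely;
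\item[(ii)] for each $\lambda\notin\Sp(-\Delta_\cO)$, almost surely $b(x,\lambda,\omega)=\big((-\Delta_\cO-\lambda)^{-1}\mathbf 1_\cO\big)(T_x\omega)$ for a.e. $x$;
\item[(iii)] the function $\beta_\infty(\cdot,\omega)$ is the same for almost all $\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $L:=-\Delta_\cO$ and $f_\omega(x):=f(T_x\omega)$. Let $L_\omega$ be the Dirichlet Laplacian on $\cO_\omega$. Bounded functions of $L_\omega$ act on locally square integrable functions, one inclusion at a time. We use two standard consequences of Fubini's theorem, cf. \cite[Chapter 7]{JKO}. First, convergence in $L^2(\Omega)$ implies, along a subsequence, almost sure convergence of the realisations in $L^2_{\rm loc}$. Second, if $u\in W^{1,2}(\Omega)$, then almost surely $u_\omega\in H^1_{\rm loc}$ and $\nabla u_\omega=(\mathcal Du)_\omega$.

Suppose that $Lu=f$. Almost surely $u_\omega$ vanishes outside $\cO_\omega$, and so belongs to $H^1_0$ of each inclusion. Take a ball $B$, a function $\varphi\in C_0^\infty(B)$, and $\theta\in L^\infty(\Omega)$ vanishing outside the event $\{|B\setminus\cO_\omega|=0\}$. The function
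\[
v(\omega):=\int\varphi(x)\,\theta(T_{-x}\omega)\,dx\qquad\text{satisfies}\qquad
\mathcal Dv(\omega)=\int\nabla\varphi(x)\,\theta(T_{-x}\omega)\,dx .
\]
It lies in $W^{1,2}_0(\cO)$, because $\E[|v|\mathbf 1_{\Omega\setminus\cO}]\le\E\big[|\theta|\int_{B\setminus\cO_\omega}|\varphi|\big]=0$. Testing $Lu=f$ with $v$ and using the invariance of $P$, we get
\[
\E\Big[\theta\int(\nabla u_\omega\cdot\nabla\varphi-f_\omega\varphi)\Big]=0 .
\]
Since $\theta$ is arbitrary and countably many pairs $(B,\varphi)$ suffice, almost surely $-\Delta u_\omega=f_\omega$ in $\cO_\omega$. This gives (ii) as soon as (i) is known. It also shows that for each $f\in L^2(\cO)$,
\begin{equation}\label{calc}
(g(L)f)_\omega=g(L_\omega)f_\omega\quad\text{almost surely}
\end{equation}
when $g(t)=(1+t)^{-1}$. By iteration and the Stone--Weierstrass theorem, \eqref{calc} holds for every continuous $g$ on $[0,\infty)$ vanishing at infinity.

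If $g(L)f\ne0$ for some $f$, then the invariant event $\{(g(L)f)_\omega\ne0\}$ has probability one by ergodicity. So $g(L_\omega)\ne0$ almost surely.

Suppose instead that $g(L)=0$. For $\omega\in\cO$, let $X(\omega)$ be the barycentre of the inclusion containing the origin. A point $y\in\cO_\omega$ lies in that inclusion exactly when it can be joined to $0$ through finitely many rational points of $\cO_\omega$, with steps shorter than $r_0$. Hence $X$ is measurable. It is bounded, and on each inclusion $X_\omega(x)=\mathrm{const}-x$. Taking for $f$ in \eqref{calc} the monomials in $X$, we see that almost surely $g(L_\omega)$ annihilates all polynomials on each inclusion. Thus $g(L_\omega)=0$ almost surely.

Apply this alternative to $g=\dist(\cdot,\R\setminus J)$, where $J$ runs over the open intervals with rational endpoints. It follows that almost surely $\Sp(L)$ and $\Sp(L_\omega)$ meet the same such intervals, which proves (i).

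For fixed $\lambda$, the function $\beta_\infty(\lambda,\cdot)$ is measurable by (ii), because cubes with rational centres and integer sides suffice in \eqref{beta}. It is translation invariant, hence almost surely constant. By the resolvent identity, on each inclusion $U$ we have
\[
\|b(\cdot,\lambda,\omega)-b(\cdot,\lambda',\omega)\|_{L^1(U)}\le\frac{|\lambda-\lambda'|}{d_\lambda d_{\lambda'}}\,|U| .
\]
So $\beta_\infty(\cdot,\omega)$ is continuous on $\R\setminus\Sigma(\omega)$ and is determined by its values at rational points. This proves (iii).
\end{proof}

\end{document}
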